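# Tilings of the Sphere by Congruent Curvilinear Pentagons: Four or Five Congruent Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to isomorphism, the edge-to-edge tilings of the sphere by congruent pentagons with at least four congruent edges, where the edges are arbitrary simple arcs. Each such tiling is isomorphic to a tiling by straight pentagons. This removes the hypothesis of straight edges from the combinatorial classifications for the edge combinations $a^4b$ and $a^5$.

## 1 Introduction

Edge-to-edge tilings of the sphere by congruent straight pentagons were classified in [WY1, WY2, AWY, CLY]. The last case, $a^4b$, is due to Cheung, Luk and Yan [CLY], and was reproved in [LSW, LLHW]. Jin, Lu, Wang, Wu and Yan [JLWWY] asked whether curved edges produce essentially new tilings, and showed that for triangles they do not. We answer their question for $a^4b$ and $a^5$.

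A *curvilinear pentagon* is a closed topological disc in the unit sphere with five marked boundary points, its *corners*. The five arcs between them are its *edges*, and no smoothness is assumed. In a *tiling*, all $f$ tiles are congruent to one such pentagon, each edge of a tile is an edge of exactly one other tile, and all vertices have degree $\ge3$. We name the corners of the pentagon and transfer the names to the tiles. Two tilings are *isomorphic* if a homeomorphism of the sphere carries one to the other and preserves the names.

**Theorem.** *A tiling of the sphere by congruent curvilinear pentagons with at least four mutually congruent edges is isomorphic to one of the following tilings by straight pentagons:*

1. *The regular dodecahedron, and the pentagonal subdivisions $PP_8,PP_{20}$.*
2. *The earth map tiling $E1$ for $f=0$ mod $4$, and its modifications $F_1E1,F_2E1$ for $f=4$ mod $8$.*
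3. *The earth map tiling $E2$ for $f=0$ mod $4$, its modifications $RE2$, $F_1E2$, $F_2E2$, $F_2'E2$, $F_2''E2$ for $f=4$ mod $8$, and the sporadic tiling $S_{16}$.*

*Each of these is realised by a pentagon that is not straight.*

When the straight pentagon is symmetric, the corners of each tile may be named in any way its symmetry allows.

The theorem does not follow by replacing edges with chords, because the chords may cross. The inequalities for simple pentagons used in the earlier classifications are then unavailable. In [CLY], such geometric conditions exclude several combinatorially possible tilings, for example the analogues of $S_{16}$ with more timezones. Curving the edges does not rescue them.

The classification is combinatorial. We do not describe all shapes that realise a given tiling, and we do not treat pentagons without four congruent edges.

Section 2 describes the tilings, and Section 3 develops the tools. Sections 4 and 5 treat four and five congruent edges.

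## 2 Construction

The corners $\delta,\beta,\alpha,\gamma,\epsilon$ lie at consecutive points $D,B,A,C,E$. The four congruent edges $DB,BA,AC,CE$ are the *$a$-edges*, and $DE$ is $b$. Tiles sharing a $b$-edge form a *companion pair*. The pair is *twisted* if $\delta$ meets $\epsilon$, and *matched* otherwise.

The tilings are drawn in [CLY, Section 2], with a pentagon subscript that we omit.

- $PP_8,PP_{20}$ have $24,60$ tiles, and vertices $\alpha\delta\epsilon,\beta^3$ and $\gamma^4$ or $\gamma^5$.
- $E1$ has a symmetric pentagon and two poles $\alpha^{f/4}$.
- $E2$ has vertices $\alpha\delta\epsilon,\beta^2\gamma$ and two poles $\gamma^{f/4}$.
- The remaining tilings are obtained by flipping, rotating or shifting patches of $E1,E2$.

We use the following result of [CLY] and, for the equilateral case, [AWY]: *every tiling by $f>12$ congruent straight pentagons with at least four equal edges is in the list of the theorem.* So it suffices to prove that our tilings are *straightenable*, meaning isomorphic to a tiling by straight pentagons with at least four equal edges.

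In each listed tiling, the corners can be named so that all companion pairs are twisted. Replacing $b$ by a nearby centrally symmetric arc proves the last sentence of the theorem.

Here is an example with crossing chords. In $PP_8$, a companion pair is an octagon made of four isosceles triangles and a parallelogram with diagonal $DE$. Increase $\alpha$, keeping $\beta,\gamma$ and the area fixed, until $A$ reaches $DE$. Since $\beta\ne\gamma$, it does not arrive at the midpoint, and the octagon is still a disc. It remains a disc when $A$ passes slightly beyond $DE$. Cutting it along a centrally symmetric arc from $D$ to $E$ gives the example.

## 3 Technique

### 3.1 Notations and Conventions

In linear relations, angles and areas are in units of $\pi$. We write $\Delta=4/f$.

**Angles.** Fix a small radius. At a vertex, mark the first point at which each edge reaches the circle of that radius. The marked points divide the circle into arcs, which assign a positive *angle* to each corner. (A similar device appears in [JLWWY].) The angle depends only on the name of the corner, and we use the same letter for both.

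A vertex such as $\alpha\beta^2$ gives the *vertex equation* $\alpha+2\beta=2$. There are $\frac32f+2$ vertices, so adding all vertex equations gives
$$\alpha+\beta+\gamma+\delta+\epsilon=3+\Delta .$$

**Arms.** A corner $p$ has two *arms*, and $p^q$ is the arm along the edge leading to the corner $q$. At each end of an edge of the tiling, two arms face each other. The adjacent angle deduction of [WY1] says:

*If $p^q$ faces $r^s$, then $q^p$ faces $s^r$ at the other end.*

**Signs.** An isometry that preserves an arc and fixes its ends fixes it pointwise. Otherwise some orbit would converge without being constant. Hence a non-straight arc has at most one nontrivial symmetry, a half-turn or a reflection, and this symmetry exchanges the ends (compare the edge types of [JLWWY]). In particular, a twisted pair is centrally symmetric. In a matched pair, $b$ is straight and the tiles are mirror images.

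Suppose the $a$-edges are not straight. Give a sign to each choice of an end and a side of the model arc. The signs are to be invariant under its symmetry, and opposite on the two sides at the same end. If the arc has a half-turn, the two ends of one side get opposite signs. Otherwise we choose these signs to be equal.

Each arm along an $a$-edge now has a sign, and facing arms have opposite signs. The *charge* of a corner is the sum of the signs of its arms. Every vertex has total charge $0$, and hence so does the pentagon.

**Chords.** The ends of an $a$-edge are at distance $a<\pi$, since the corners are distinct. Its *chord* is the shorter great arc between them. If $b$ is not congruent to the $a$-edges, its chord is the great arc from $D$ to $E$ through its centre of symmetry.

At an end of an edge, consider the angle from the chord to the marked point, measured towards one side. Choose real values for these angles, equal in congruent situations, opposite on opposite sides, and zero for straight edges. Correcting each corner by its two values gives the *chord angles*. They are real numbers that represent the angles of the chord pentagon mod $2\pi$, and *they satisfy all the vertex equations*. If all five edges are congruent, a corner of charge $0$ is not changed by the correction.

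A chord angle between two $a$-edges is never $0$ mod $2\pi$, since the corners are distinct.

### 3.2 Counting

Euler's formula gives $f=12+2\sum(\deg-3)$, summed over the vertices. If $f=12$, all vertices have degree $3$, and Lemma 5 below, applied to the regular pentagon, gives the dodecahedron. **From now on $f>12$.** Then $\Delta<\frac13$, and there is a *high* vertex, meaning one of degree $\ge4$. Let $v_3$ be the number of degree $3$ vertices. The first lemma is from [WY1].

**Lemma 1.** *We have $v_3\ge f+8$. At most one corner is absent from the degree $3$ vertices. If $p$ is absent, then $p^5$ or some $p^3q$ is a vertex, where $q=p$ is allowed.*

*Proof.* There are at most $\frac f2-6$ high vertices, which gives the first claim. The second follows from $3v_3>3f$. If $p$ is absent, some high vertex contains more than $2(\deg-3)$ copies of $p$. ∎

**Lemma 2.** *Suppose two corners $s,t$ appear equally often at every vertex. Write $\theta$ for the pair $st$ and for $s+t$. Then the other three corners can be named so that one of the following holds.*

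**(I)** *They are $x,x',v$, and $x\theta,x'\theta$ are vertices. The vertex equations force $x=x'$, with $(x,v)$ equal to one of*
$$(\tfrac23,\tfrac13+\Delta),\quad(1-\Delta,2\Delta),\quad(2\Delta,1-\Delta),\quad(\tfrac13+\Delta,\tfrac23).$$
*In the third case $f=0$ mod $4$.*

**(II)** *They are $x,y,z$, where $x\theta$ is a vertex and $y\theta,z\theta$ are not. We have $y+z=1+\Delta$ and $z<y<1$. Put $(u,w)=(x,\theta)$ if $x\ge1$, and $(u,w)=(\theta,x)$ otherwise. Then:*

- *(a) The vertices containing $u$ are $x\theta$ and $uz^j$, where $j\ge2$ and $w=jz$. If $n$ is the number of vertices $uz^j$, then $n$ copies of each of $x,s,t$ lie outside the vertices $x\theta$.*
- *(b) Exactly one of $y^3,y^2z$ is a vertex, and no other vertex contains $y^2$.*
- *(c) The number $Y$ of places where two $y$ are adjacent is greater than $n$.*
- *(d) If $y^3$ is a vertex and $n\ge1$, then $w=2z>\frac23$. A vertex with a single $y$ is then $yz^3$ or $ywz$, and requires $f=36$.*

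*Proof.* By Lemma 1, some $x\theta$ is a vertex, and some degree $3$ vertex has no $\theta$. The two corners other than $x,s,t$ have sum $1+\Delta$.

Suppose $x'\theta$ is also a vertex. In terms of values, a degree $3$ vertex without $\theta$ is $x^3,x^2v,xv^2$ or $v^3$, which gives the four pairs. In the third case a high vertex is $x^k$ or $x^kv$, so $f=4k$ or $8k-4$.

Otherwise, let $y\ge z$. A vertex contains $u$ at most once, and its remainder has value $w\le1<y+z$. This gives (a). The $\frac f2+2$ vertices without $u$ contain all $f$ copies of $y$, so one of them contains $y^2$.

If $n\ge1$, the remainder of $y^2$ is $2z-2\Delta<2z\le w$, so it is $y$ or $z$. If $n=0$, some degree 3 vertex consists of $y$ and $z$, and $y+2z<2$. In both cases (b) and $z<y<1$ follow.

Let $m$ be the number of vertices in (b).

- For $y^2z$, we have $Y=m\ge\frac f2-2$. Counting $z$ gives $2n+m\le f$, so $n\le\frac f4+1<Y$.
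- For $y^3$, we have $2m\ge\frac f2-2$, so $Y=3m>\frac f2\ge n$.

Finally, (d) follows from $y=\frac23$ and $z=\frac13+\Delta$. ∎

### 3.3 Geometry

All angles in this subsection are chord angles. As in [CLY, Section 3], a closed polygon gives a product of rotations equal to the identity. We use unit quaternions. An edge of length $a$ contributes $G=c+\sigma\mathbf j$, where $c=\cos\frac a2$ and $\sigma=\sin\frac a2$. An angle $\theta_k$ contributes $\zeta_k=e^{\mathbf it_k}$, where $t_k=\frac12(\pi-\theta_k)$. The product around the polygon is $\pm1$.

The sine of the height of $A$ above the great circle $DE$, measured towards the tile, is $2X\sin a\sin\frac\beta2$, where
$$X=\sin\tfrac\beta2\sin\delta\cos a-\cos\tfrac\beta2\cos\delta. \tag{3.1}$$

**Lemma 3.** *If $f=20$ and $\cos a=\pm1/\sqrt5$, the angles between consecutive $a$-chords around the vertices cannot all be multiples of $72^\circ$.*

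*Proof.* The ends of one $a$-edge are vertices of a regular icosahedron. Rotation by $72^\circ$ about any vertex of the icosahedron preserves it. The $a$-edges connect all $32$ vertices of the tiling, so these would all be among its $12$ vertices. ∎

**Lemma 4.** *Let an equilateral chord pentagon have angles $\theta_k=2h_k$, $k\in\mathbb Z_5$. Put $\kappa=2\cos\frac a2$ if its quaternion product is $-1$, and $\kappa=-2\cos\frac a2$ otherwise. With $\lambda_k=\kappa\sin h_k$, we have*
$$\lambda_ke^{\mathbf i(h_{k+1}-h_{k-1})}+e^{\mathbf i(h_{k+2}-h_{k-2})}=\lambda_{k+2}\lambda_{k-2}. \tag{3.2}$$

*Proof.* Replacing $G$ by $-G$ if necessary, the product is $-1$ and $\kappa=2c$. Then
$$\zeta_4(G\zeta_0G)\zeta_1=-(G\zeta_2G\zeta_3G)^{-1}.$$
Compare the components in $\mathbb C\mathbf j$ and divide by $\sigma$. We get
$$2c\cos t_0\,e^{\mathbf i(t_4-t_1)}=4c^2\cos t_2\cos t_3-e^{\mathbf i(t_3-t_2)}.$$
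This is (3.2) for $k=0$, and the other cases follow by cyclic symmetry. ∎

The imaginary part of (3.2) is
$$\kappa\sin h_k\sin(h_{k+1}-h_{k-1})+\sin(h_{k+2}-h_{k-2})=0,\qquad 0<|\kappa|<2. \tag{3.3}$$

So if two angles agree mod $2\pi$, the pentagon is symmetric. Let $p,q,r$ be the half-angles at the apex, at its two neighbours, and at the base. Then (3.3) gives
$$\kappa\sin q\sin(p-r)=\sin(r-q),\qquad \kappa\sin r\sin(r-q)=\sin(p-q).$$
Eliminating $\kappa$, we get an equality that depends only on $p,q,r$ mod $\pi$:
$$\sin r\sin^2(q-r)=\sin q\sin(p-q)\sin(p-r). \tag{3.4}$$

### 3.4 Existence of Pentagon

An *abstract pentagon* is a disc with five geodesic edges, obtained by gluing spherical triangles along diagonals.

**Lemma 5.** *Suppose an abstract pentagon has at least four equal edges and its angles satisfy the vertex equations of a tiling. Suppose also that edges glued in the tiling have equal lengths in it. Then the tiling is straightenable.*

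*Proof.* Glue $f$ copies in the pattern of the tiling. The result is a closed simply connected surface of curvature $1$ without cone points, hence the unit sphere. ∎

**Lemma 6.** *Let $0<\alpha,\beta,\gamma<1$. There is an abstract pentagon with four equal $a$-edges, these three angles, and area $\Delta$, in either of the following cases:*

1. *$2\alpha+\beta+\gamma>2+\Delta$. The pentagon is then symmetric if $\beta=\gamma$.*
2. *$\alpha=\beta$, $\alpha+\gamma=1+\Delta$ and $3\alpha>1+\Delta$.*

*Proof.* (1) As in [CLY, Proposition 4], take isosceles triangles $ABD,ACE$ with legs $a$ and top angles $\beta,\gamma$. Let $\psi$ be $\alpha$ minus their two base angles. Then $\psi>0$ for small $a$, and $\psi<0$ for $a=\frac\pi2$.

While $\psi>0$, insert the triangle $DAE$ with angle $\psi$ at $A$. The total area starts from $0$ and tends to $2\alpha+\beta+\gamma-2>\Delta$ at the first zero of $\psi$. So it takes the value $\Delta$.

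(2) For small $a$, take the convex symmetric quadrilateral $DBAC$ with three edges $a$ and angles $\alpha$ at $A,B$. Its other two angles $\omega$ are close to $1-\alpha<\gamma$. Attach the triangle $DCE$ with $CE=a$ and angle $\gamma-\omega$ at $C$.

Now increase $a$. A convex polygon has perimeter at most $2\pi$, so eventually $\omega$ reaches $\gamma$ or $C$ reaches $D$. The area of the quadrilateral then tends to $2\Delta$ or $3\alpha-1$. Hence the total area passes through $\Delta$. ∎

**Lemma 7.** *If the corners can be named so that every vertex is $\alpha\delta\epsilon$ or $\beta^i\gamma^j$, the tiling is straightenable.*

*Proof.* The edge $\delta\epsilon$ is the only one with no end $\beta$ or $\gamma$, so it is glued only to itself. By Lemma 2, $\beta,\gamma<1$ and $\beta+\gamma=1+\Delta$. Apply Lemma 6(1) with $\alpha=\frac23$, and then Lemma 5. ∎

## 4 Four Congruent Edges

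Here $b$ is not congruent to the $a$-edges, so it is glued only to itself. A tiling is *balanced* if $\delta,\epsilon$ appear equally often at each vertex. Put $\mu=2\pi/f$.

**Proposition 1.** *A balanced tiling is straightenable.*

*Proof.* Apply Lemma 2 to $\theta=\delta\epsilon$. The vertex equations involve only $\alpha,\beta,\gamma$ and $\delta+\epsilon$. So it is enough to find an abstract pentagon with the right $\alpha,\beta,\gamma$ and area $\Delta$. We use the symmetry $(\beta,\delta)\leftrightarrow(\gamma,\epsilon)$ freely.

**Case. (I) holds.**

If $\{x,x'\}=\{\beta,\gamma\}$, then $2\alpha+\beta+\gamma=2+2\Delta$, and Lemma 6(1) applies. If $\{x,x'\}=\{\alpha,\beta\}$, then Lemma 6(2) applies unless
$$\alpha=\beta=2\Delta,\quad \gamma=1-\Delta,\quad f\ge20,\quad f=0\text{ mod }4.$$

In this remaining case $\theta>1$, so all companion pairs are twisted. The chord octagon of a pair is centrally symmetric. The product $G\zeta_1G\zeta_2G\zeta_3G\zeta_4$ for the angles $\beta,\alpha,\gamma,\theta$ is therefore a half-turn, and has real part $0$. With $S=\sum t_k$ and $\tau=\tan^2\frac a2$, this says
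$$\cos S-\tau\Big[\sum_k\cos(S-2t_k)+\cos(t_1+t_2-t_3-t_4)+\cos(t_2+t_3-t_4-t_1)\Big]+\tau^2\cos(t_1-t_2+t_3-t_4)=0 .$$
Substituting $(t_k)=(\frac\pi2-2\mu,\frac\pi2-2\mu,\mu,2\mu-\frac\pi2)$ gives
$$\tau+\tau^{-1}=6+8\cos2\mu-8\cos^22\mu-8\cos^32\mu .$$
For $f\ge24$ the right side is at most $\sqrt3<2$, which is impossible. For $f=20$ it is $3$. Then $\cos a=\pm1/\sqrt5$, contradicting Lemma 3.

**Case. (II) holds and $x=\beta$.**

Suppose $y=\alpha$. In $f-n$ tiles the corner $\beta$ lies at $\beta\theta$. In these tiles $\alpha^\beta$ faces $\beta^\delta$ or $\gamma^\epsilon$. There is no such arm at $\alpha^3$, and only one at $\alpha^2\gamma$. So at least $Y$ arms $\alpha^\beta$ do not face such an arm. Hence $Y\le n$, contradicting (c).

Suppose $y=\gamma$. In the $f-n$ tiles with $\epsilon$ at $\beta\theta$, the arm $\gamma^\epsilon$ faces $\alpha^\beta$ or $\delta^\beta$. Looking at $\gamma^3$ or $\gamma^2\alpha$ gives $Y\le n$ again.

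**Case. (II) holds and $x=\alpha$, $y=\beta$, $z=\gamma$.**

If $n=0$, use Lemma 7. Assume $n\ge1$. Each of $\beta,\gamma$ has one arm leading to $u$ and one leading to $w$. We write $\theta^\beta=\delta^\beta$ and $\theta^\gamma=\epsilon^\gamma$. By balance, every vertex has equally many arms $w^\beta$ and $w^\gamma$.

An arm of $u$ never faces an arm of $u$ or $\beta$. So an arm leading to $u$ faces only arms leading to $w$ or $\gamma$. This has two consequences.

- At $u\gamma^j$, the arm $u^\beta$ faces $\gamma^w$, and $u^\gamma$ faces $\gamma^u$.
- At $\beta^3$ or $\beta^2\gamma$, each arm leading to $u$ faces an arm leading to $w$, and conversely.

By the first, $u^\gamma$ never faces $\gamma^w$, so $\gamma^u$ never faces $w^\gamma$. Thus at a vertex without $u$, a run of $\gamma$ entered through $\gamma^w$ ends at an arm $\beta^w$.

If $\beta^w$ faced $\beta^w$ or $\gamma^w$, the vertex would then contain $\beta^2$, contradicting the second consequence. So $w^\beta$ faces neither $w^\beta$ nor $w^\gamma$. We conclude:

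$(*)$ *At a vertex without $u$, each arm $w^\beta$ is joined to its own arm $\beta^w$ through a possibly empty run of $\gamma$.*

The vertex $u\gamma^j$ gives a vertex where $\beta^u$ faces $w^\gamma$. By (b) this vertex has a single $\beta$, so by $(*)$ it is $\beta w\gamma^k$. Here $k\ge1$, since $\beta\theta$ is not a vertex and degrees are at least $3$. So $w^\beta$ faces $\gamma^w$ there.

At the other end of that edge, $\beta^w$ faces $w^\gamma$. This vertex has an arm $w^\beta$, but its only arm $\beta^w$ is already used. This contradicts $(*)$. ∎

**Proposition 2.** *A tiling that is not balanced is straightenable.*

*Proof.* There is a matched pair, so $b$ is straight. We may assume the $a$-edges are not straight. List their sign patterns, remembering that the total charge is $0$. Up to sign and symmetry, the charges of $(\delta,\beta,\alpha,\gamma,\epsilon)$ are one of
$$(1,0,0,0,-1),\quad (1,-2,2,-2,1),\quad (1,0,-2,0,1),\quad (1,0,0,-2,1),$$
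$$(1,\mp2,0,\pm2,-1),\quad (1,0,-2,2,-1).$$

The first vector forces balance. For the second, every degree $3$ vertex contains two of $\delta,\epsilon$, contradicting $v_3>f$.

In the remaining cases, no corner $p$ of nonzero charge forms a vertex $p^3q$ or $p^5$. By Lemma 1, all such corners appear at degree $3$ vertices. Also, some vertex has more $\delta$ than $\epsilon$, and another has more $\epsilon$ than $\delta$.

**Case. $\delta,\epsilon$ have charge $1$, and one corner $z$ has charge $-2$.**

The two unbalanced vertices contain $z\delta^2$ and $z\epsilon^2$, so $z+2\delta\le2$ and $z+2\epsilon\le2$. Either $z\delta\epsilon$ is a vertex, or both $z\delta^2,z\epsilon^2$ are. So both inequalities are equalities.

Hence $z,\delta,\epsilon$ appear only at $z\delta^2,z\delta\epsilon,z\epsilon^2$, and the first and last of these occur. There are $f$ such vertices, so some degree $3$ vertex consists of the other two corners.

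Suppose $z=\gamma$. At a vertex $\alpha^i\beta^j$, the arm $\alpha^\gamma$ can face only $\beta^\delta$, and conversely. So $i=j$, and the degree is not $3$, a contradiction.

Suppose $z=\alpha$. The chord angles satisfy $\delta=\epsilon$. Reflection in the perpendicular bisector of $b$ exchanges $B$ and $C$, and therefore fixes $A$. So $\beta=\gamma$ mod $2$. But the degree $3$ vertex and $\beta+\gamma=1+\Delta$ give $|\beta-\gamma|=\frac13-\Delta$ or $1-3\Delta$, a contradiction.

**Case. $\delta,\epsilon,x,y,z$ have charges $1,-1,0,-2,2$.**

Every vertex is a union of pieces $x,\delta\epsilon,yz,y\delta^2,z\epsilon^2$, and the last two pieces both occur. The possible degree $3$ vertices are $x\delta\epsilon,xyz,x^3,y\delta^2,z\epsilon^2$. All of $\delta,\epsilon,y,z$ appear at such vertices. So either $y\delta^2,z\epsilon^2$ are both vertices, or $x\delta\epsilon,xyz$ are both vertices.

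In the second alternative, $x=1-\Delta$ and $y+z=\delta+\epsilon=1+\Delta$. The values of $y\delta^2$ and $z\epsilon^2$ have sum $3+3\Delta$, so each is at least $1+3\Delta$. No further piece fits beside either of them. Both values are then $2$, which forces $f=12$.

So $y\delta^2,z\epsilon^2$ are vertices. By $v_3>f$, one of $x^3,xyz$ is a vertex.

If $x^3$ is a vertex, then $\delta+\epsilon=\frac53-\Delta$ and $y+z=\frac23+2\Delta$. So $x$ appears only at $x^3$.

- If $x=\alpha$, every $\beta$ is adjacent to $\beta$ or $\gamma$. This fails at $y\delta^2$ or $z\epsilon^2$.
- If $x=\beta$, the vertex $\alpha\delta^2$ gives a vertex containing $\beta\gamma$, which is impossible.

So $xyz$ is a vertex. Then $x=2\Delta$, $\delta+\epsilon=1+\Delta$ and $y+z=2-2\Delta$. The other vertices are $x^k$ and $x^k\delta\epsilon$. One of them is high, so $f=0$ mod $4$.

If $x=\alpha$, the symmetric pentagon of Lemma 6(1) with $\alpha=2\Delta$ and $\beta=\gamma=1-\Delta$ satisfies all the vertex equations, and we are done.

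It remains to exclude $(x,y,z)=(\beta,\alpha,\gamma)$. In radians, the chord angles are
$$\alpha=2\pi-2\delta,\quad\beta=4\mu,\quad\gamma=2\delta-4\mu,\quad\epsilon=\pi+2\mu-\delta,\qquad \mu\le\tfrac\pi8 .$$

A tile and its mirror image in the great circle of $b$ do not overlap. So the tile lies in one closed hemisphere bounded by that circle. The heights of $B,C,A$ give $\sin\delta\ge0$, $\sin(\delta-2\mu)\ge0$ and $X\ge0$. Since $\alpha,\gamma\ne0$ mod $2\pi$, we may take $2\mu<\delta<\pi$.

By [CLY, Lemma 18], every pentagon with four edges of length $a\notin\pi\mathbb Z$, simple or not, satisfies
$$\sin\tfrac\alpha2\sin\tfrac{\beta-\gamma}2\,X+\sin\tfrac\gamma2\sin\tfrac{\delta-\epsilon}2\cos\tfrac{\delta+\epsilon-\alpha}2=0 .$$
Moreover, either $\cos\frac{\delta+\epsilon-\alpha}2=0$, or
$$\big[(1-\cos\beta)\sin(\delta-\tfrac\alpha2)-(1-\cos\gamma)\sin(\epsilon-\tfrac\alpha2)\big]\sin\tfrac{\delta-\epsilon}2=(1-\cos(\beta-\gamma))\sin\tfrac\alpha2\sin\tfrac{\delta+\epsilon}2 .$$

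For our angles, the first equality becomes
$$X\sin\delta\sin(4\mu-\delta)=\sin(\delta-2\mu)\cos(\delta-\mu)\sin(\delta+\mu). \tag{4.1}$$
The alternative says that either $\delta=\pi-\mu$, or
$$2N\sin\mu\cos(\delta-\mu)=\sin^2(4\mu-\delta)\sin\delta,\qquad N=\sin2\mu\sin2\delta+\sin^2(\delta-2\mu). \tag{4.2}$$
As a quadratic form in $\sin\delta,\cos\delta$, the expression $N$ is positive definite, because $1-\cos2\mu<\cos2\mu$. We consider three ranges.

- If $\delta\ge\frac\pi2+\mu$, the left side of (4.2) is $\le0$ and the right side is positive. So $\delta=\pi-\mu$. Then (4.1) gives $X=0$, that is, $\cos a=-\cot\mu\cot2\mu<-1$.
- If $4\mu\le\delta<\frac\pi2+\mu$, then (4.1) contradicts $X\ge0$.
- If $2\mu<\delta<4\mu$, then $\sin(4\mu-\delta)\le\sin4\mu\cos\delta<2\sin2\mu\cos\delta$. Also $\sin(4\mu-\delta)<2\sin\mu\cos(\delta-\mu)$, since $\sin(4\mu-\delta)/\cos(\delta-\mu)$ decreases from the value $2\sin\mu$. Multiplying the two inequalities contradicts (4.2). ∎

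## 5 Five Congruent Edges

We may assume the edges are not straight. The total charge is $0$ and five is odd, so the model arc has a half-turn. Draw on each edge of the pentagon an arrow from its positive arm to its negative arm. Corners of nonzero charge are then sources or sinks. Along each edge of the tiling, the two arrows are opposite.

We write $(p,q)$, and say that $q$ *follows* $p$, when a tail at $p$ faces a head at $q$. If the two arrows are $p\to p^+$ and $q^-\to q$, the two ends of the edge are related by
$$(p,q)\leftrightarrow(q^-,p^+). \tag{5.1}$$

If there are two sources, only one corner has charge $0$. It appears at every degree $3$ vertex, contradicting $v_3>f$. So there is one source or none.

### 5.1 One Source

**Proposition 3.** *If there is one source $s$ and one sink $t$, the tiling is straightenable.*

*Proof.* The charges show that Lemma 2 applies to $s,t$.

**Case. (I) holds.**

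The chord pentagon has a symmetry exchanging $x,x'$. In this case, let $X,V$ denote half of $x,v$, in degrees. Either $\{X,V\}=\{60,W\}$ with $30<W<60$, or $2X+V=180$ with $60<X<90$, or $X+2V=180$ with $60<V<90$.

Suppose the apex is $s$ or $t$. Then the other of $s,t$ equals $v$ mod $2\pi$. So $p=180-X-V$ and $\{q,r\}=\{X,V\}$, and (3.4) becomes
$$\sin r\sin^2(X-V)=\sin q\sin(2X+V)\sin(X+2V).$$
This excludes the last two possibilities. For the first, it reduces to $\sin r=2\sin q\cos(60-W)$. If $q=60$, the right side exceeds $1$. If $q=W$, then $W=30$. Both are contradictions.

Suppose the apex is $v$. Then $s,t$ have a common half-angle $\Phi$ mod $180$, where $\Phi=-\frac X2$ or $90-\frac X2$. Put $\Pi=\sin(V-\Phi)\sin(V+2\Phi)$. Substituting $X\equiv-2\Phi$ in (3.4) gives
$$\Pi=-\frac{\sin^23\Phi}{2\cos\Phi}\quad(\text{if } r=\Phi),\qquad \Pi=-2\cos\Phi\sin^23\Phi\quad(\text{if } q=\Phi). \tag{5.2}$$
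In particular $\Pi\le0$.

- If $V=60$, then $\Pi>0$ for both choices of $\Phi$.
- If $X=60$, then $\Phi=60$ gives $\Pi\ne0$, and $\Phi=-30$ gives $\Pi\ge-\frac12$. Both contradict (5.2).
- If $X+2V=180$, then $\Phi=-\frac X2$ gives $\Pi>0$, and $\Phi=V$ gives $\Pi=0\ne\sin3\Phi$. Both contradict (5.2).
- If $2X+V=180$, then $\Pi=2\sin^23\Phi\cos3\Phi$ with $\sin3\Phi\ne0$. The second equality in (5.2) gives $\cos\Phi\cos2\Phi=0$, which is impossible. The first gives $4\cos^22\Phi+2\cos2\Phi=1$, so $\Phi=-36$, $X=72$ and $f=20$. Then $\kappa=-1/\sin72^\circ$ and $\cos a=-1/\sqrt5$, contradicting Lemma 3.

**Case. (II) holds.**

The $Y$ places $(y,y)$ give $Y$ places $(y^-,y^+)$. If one of $y^\pm$ is $z$ and the other is $x,s$ or $t$, then $Y\le n$, contradicting (c). Up to reversing all arrows, three arrangements remain:

- (A) $s\to y\to x\to z\to t$ and $s\to t$.
- (B) $s\to y\to t$ and $s\to x\to z\to t$.
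- (C) $s\to y\to x\to t$ and $s\to z\to t$.

In each, the corners $y,z$ are not adjacent in the pentagon. So Lemma 7 applies if $n=0$. We assume $n\ge1$ and derive contradictions.

If $u=\theta$, no vertex has two $\theta$, and $y$ never meets $s$ or $t$. If $u=x$, then $x$ never meets $x$ or $y$. A subscript indicates the tile containing a corner.

**Subcase. (A).** By (5.1), the pairs $(y,x),(x,z),(s^t,t^s)$ correspond to themselves, and
$$(y,y)\leftrightarrow(s^y,x),\quad(y,z)\leftrightarrow(x,x),\quad(z,y)\leftrightarrow(s^y,t^z),\quad(z,z)\leftrightarrow(x,t^z),$$
$$(x,y)\leftrightarrow(s^y,z),\quad(z,x)\leftrightarrow(y,t^z),\quad(z,t^s)\leftrightarrow(s^t,t^z),\quad(s^t,y)\leftrightarrow(s^y,t^s).$$

The vertex $y^2z$ contains $(y,z)$ and would give $Y\le n$. So $y^3$ is a vertex. The places $(y,y)$ give distinct vertices $x\theta$, so at least $n$ copies of $y$ are not at $y^3$.

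By (d), $f=36$ and $x=\frac89$ or $\frac{10}9$. So $(x,x)$ and $(y,z)$ never occur, and $yz^3$ is not a vertex. Therefore there are exactly $n$ vertices $ywz$. They contain all $w$ outside $x\theta$, and every $x\theta$ contains $(s^y,x)$.

Let $u=\theta$. The vertex $yxz$ is $(y,x),(x,z),(z,y)$. So $(x,y)$ and $(s^t,y)$ never occur, and at $\theta z^2$ the arm $s^y$ faces $t^z$. Take a tile $T$ with $x_T$ at $yxz$. Then $y_T,z_T$ are also at vertices $yxz$.

Now $(z_T,y)$ gives $(s^y,t^z_T)$, so $t_T$ is at $\theta z^2$. There $(z,t_T^s)$ gives $(s_T^t,t^z)$, so $s_T$ is at $x\theta$. Then $(s^y_T,x)$ puts $y_T$ at $y^3$, a contradiction.

Let $u=x$. Take $T$ with $x_T$ at $xz^2$. From $(z,x_T)$ we get $(y_T,t^z)$. So $y_T$ is not at $y^3$, and $s_T$ is at $y\theta z$. From $(x_T,z)$ we get $(x,z_T)$, then $(z_T,z)$, then $(x,t^z_T)$.

So $t_T$ is at $x\theta$, and $(s^t,t^s_T)$ gives $(s^t_T,t^s)$. The vertex of $s_T$ then contains $(s^y,z)$ or $(y,z)$. Both are impossible.

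**Subcase. (B).** The pair $(x,z)$ corresponds to itself, and
$$(y,y)\leftrightarrow(s^y,t^y),\quad(z,y)\leftrightarrow(s^y,t^z),\quad(z,z)\leftrightarrow(x,t^z),\quad(x,y)\leftrightarrow(s^y,z),\quad(x,x)\leftrightarrow(s^x,z),$$
$$(y,x)\leftrightarrow(s^x,t^y),\quad(z,x)\leftrightarrow(s^x,t^z),\quad(s^y,x)\leftrightarrow(s^x,y),\quad(z,t^y)\leftrightarrow(y,t^z).$$

Let $u=\theta$. Then $(s^y,x)$ and $(z,t^y)$ never occur. So $s^x$ faces $x$ at $x\theta$, and $t^y$ faces $s$ at $\theta z^j$. It follows that $(s^x,t^z)$ and $(z,x)$ never occur. It also follows that $(s^x,t^y)$ and $(s^y,z)$ always occur together, so $(y,x)$ and $(x,y)$ are equally frequent.

A vertex containing $x$, other than $x\theta$, has at most one $y$. It is therefore $x^k$ with $k\ge3$, or $yx^k$ with $k\ge2$. Choose $x_T$ in it following $x$, and followed by $x$ or $y$.

The first adjacency gives $(s^x_T,z)$, then $(s_T^y,t^y)$, then $(y,y_T)$. The second gives $(s,z_T)$, then $(z_T,z)$, $(x,t_T^z)$, $(s^y,t^y_T)$ and $(y_T,y)$. So $y^3$ is a vertex and $x>\frac23=y$. This excludes both $x^k$ and $yx^k$.

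Let $u=x$. Take any $T$ with $x_T$ at $xz^j$. Then $(z,x_T)$ gives $(s^x_T,t^z)$. Also $(x_T,z)$ gives $(x,z_T)$, then $(z_T,z)$ and $(x,t^z_T)$. Since $(s^x,t^y)$ never occurs, we get $(s^y,t_T^y)$ and $(y_T,y)$. By (b), $y_T$ follows $y$ or $z$, so $s^y_T$ also faces an arm of $t$.

These $n$ tiles account for all $s$ outside $x\theta$. Hence their vertices are $\theta^k$, in which $s^x$ faces $t^z$ and $s^y$ faces $t^y$. So $y_T$ is at $y^3$. Then $\theta=2z>\frac23$ forces $k=2$.

The chord angles are now $x=s+t=1$, $y=\frac23$ and $z=\frac12$. Equality (3.3) at the corner $t$ gives $|\kappa|=1/\sin15^\circ>2$, a contradiction.

**Subcase. (C).** The pair $(y,x)$ corresponds to itself, and
$$(y,y)\leftrightarrow(s^y,x),\quad(z,y)\leftrightarrow(s^y,t^z),\quad(z,z)\leftrightarrow(s^z,t^z),\quad(x,z)\leftrightarrow(s^z,t^x),\quad(x,x)\leftrightarrow(y,t^x),$$
$$(x,y)\leftrightarrow(s^y,t^x),\quad(z,x)\leftrightarrow(y,t^z),\quad(x,t^z)\leftrightarrow(z,t^x),\quad(s^y,z)\leftrightarrow(s^z,y).$$

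Let $u=\theta$. Then $(x,x),(z,x),(s^y,z)$ never occur. A vertex containing $x$, other than $x\theta$, is therefore $yxz^k$ with $k\ge1$. At $\theta z^j$, the arm $s^y$ faces $t$ and $s^z$ faces $z$.

Take $x_T$ at $yxz^k$. Then $y_T$ is also at such a vertex, and $(z,y_T)$ gives $(s_T^y,t^z)$. Next, $(x_T,z)$ gives $(s^z,t^x_T)$, so $t_T$ is at $x\theta$. This gives $(x,t_T^z)$, then $(z_T,t^x)$, $(z,z_T)$ and $(s^z_T,t^z)$. Both arms of $s_T$ now face arms $t^z$, although its vertex has only one $t$.

Let $u=x$. Then $(y,t^x),(s^y,t^x)$ never occur. The $n$ places $(z,x)$ show that $t^z$ faces $y$ for every $t$ outside $x\theta$.

Take $T$ such that $x$ follows $z_T$ at $xz^j$. Then $t^z_T$ faces $y$. Also $(z,z_T)$ gives $(s_T^z,t^z)$, which must be at $x\theta$. So we get $(s^y_T,x)$ and $(y,y_T)$.

The arm $t^x_T$ faces $s^z$ or $z$. If it faces $s^z$, then $x_T$ is at $xz^j$, and $y_T$ meets $t$, contradicting (b). So we have $(z,t^x_T)$, which gives $(x_T,t^z)$, then $(s^z,t^x)$, $(s^y,x_T)$ and $(y_T,y)$. Thus $y^3$ is a vertex. By (d), $t_T$ is at $y\theta z$ and $f=36$.

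The chord half-angles of $s,y,x,t,z$ are $80-e,60,100,e,40$ degrees, for some $e$. Equality (3.3) at $y$ and $t$ gives
$$\sin(e+20)\sin(e-20)=\sin e\sin(e-40).$$
So $e=10$ or $100$ mod $180$. Equality (3.3) at $s$ then gives $|\kappa|=1/(\sin70^\circ\sin20^\circ)>2$ or $\kappa=0$. Both are contradictions. ∎

### 5.2 No Source

Now all charges are $0$. The chord angles $\theta_k$ equal the angles, and lie in $(0,2)$. By (3.3), the differences $\theta_{k+1}-\theta_{k-1}$ and $\theta_{k+2}-\theta_{k-2}$ vanish together. They have opposite signs if $\kappa>0$, and the same sign if $\kappa<0$. This extends the comparison lemma of [WY2] to pentagons that need not be simple.

Let $\theta_0$ be largest. Applying the sign rule to the five values of $k$, we get, up to reflection,
$$\theta_0\ge\theta_2\ge\theta_3\ge\theta_4\ge\theta_1\quad(\kappa>0),\qquad \theta_0\ge\theta_1\ge\theta_4\ge\theta_2\ge\theta_3\quad(\kappa<0).$$

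In this subsection, we rename the corners $A\ge B\ge C\ge D\ge E$ in this order. Since $v_3>f$, some degree $3$ vertex has no $A$. So $B\ge\frac23$. By Lemma 1, both $A$ and $B$ appear at degree $3$ vertices.

**Proposition 4.** *If there is no source and $\kappa>0$, the tiling is straightenable.*

*Proof.* If $C\ge1$, then $D+E\le\Delta$, and every degree $3$ vertex contains two of $D,E$. This contradicts $v_3>f$. So $C<1$, and $B+C-A<1$.

Suppose $A\ge1+B+C$. Then $B+C<1$, so a degree $3$ vertex without $A$ is $B^3$, and $B=\frac23$. A vertex $Apq$ satisfies $p+q\le\frac13-C$. The angle sum of the pentagon then gives
$$C+D+E>\tfrac13+p+q\ge C+2(p+q).$$
Hence both $p$ and $q$ are the corner $E$. So $C$ and $D$ are both absent from degree $3$ vertices, contradicting Lemma 1.

Thus $|B+C-A|<1$. Multiply (3.2) for $k=4$ by $e^{-\mathbf ih_2}$ and take real parts. We get
$$\sin h_1\sin\theta_2\cos a-\cos h_1\cos\theta_2=\lambda_4\cos(h_2+h_3-h_0)>0 .$$
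By (3.1), the triangle on the corners $0,2,3$ is positively oriented. So are the triangles $0,1,2$ and $3,4,0$, because $\theta_1,\theta_4<1$.

Glue the three triangles to form an equilateral abstract pentagon. Its angles are the $\theta_k$, except that the angle at corner $0$ could be $\theta_0+2$. We can shrink the three triangles continuously to the planar limit, so its quaternion product is $-1$. Since $\kappa>0$, the product for the angles $\theta_k$ is also $-1$. Adding $2$ to $\theta_0$ changes the sign of the product, so the exception does not occur. Lemma 5 completes the proof. ∎

**Proposition 5.** *If there is no source and $\kappa<0$, the tiling is straightenable.*

*Proof.* By (3.2),
$$e^{\mathbf i(h_{k+2}-h_{k-2})}=\lambda_{k+2}\lambda_{k-2}+|\lambda_k|e^{\mathbf i(h_{k+1}-h_{k-1})},$$
where the first term on the right is positive. Comparing arguments for $k=0,3$ gives
$$C+D<B+E\quad\text{unless }B=C,\ D=E;\qquad A+D<B+C\quad\text{unless }A=B,\ C=D. \tag{5.3}$$

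We compare triples of angles by their sums. A degree $3$ vertex has sum $2$, which exceeds $\frac35$ of the angle sum of the pentagon. In particular, the five angles are not all equal.

**Case. $A=B>C=D>E$.**

Triples $\le ACE$ are below $\frac35$ of the angle sum. The other triples of values satisfy $A^3>A^2C>A^2E>AC^2$. So only one of them occurs, and it contains a doubled value twice. This contradicts $v_3>f$.

**Case. $A>B=C>D=E$.**

By $A+D<2B$, the triples of values are strictly ordered, except possibly for $B^3$ and $A^2D$. A single triple contradicts $v_3>f$, so both of these occur. Then
$$A=\tfrac23+\tau,\quad B=\tfrac23,\quad D=\tfrac23-2\tau,\qquad 0<\tau<\tfrac19 .$$
The only possible high vertex is $D^4$, which gives $(A,B,D)=(\frac34,\frac23,\frac12)$. The two sides of (3.4) are then $0.0473\ldots$ and $0.0432\ldots$, a contradiction.

**Case. The five angles are distinct.**

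We may take the arrows to be $A\to B\to D\to E\to C\to A$. Then (5.1) gives
$$(A,A)\leftrightarrow(C,B),\quad(B,B)\leftrightarrow(A,D),\quad(C,C)\leftrightarrow(E,A),\quad(B,E)\leftrightarrow(D,D),\quad(A,E)\leftrightarrow(D,B).$$
Call $A,B$ *large*. By (5.3), the sum $A+D+E$ is below $\frac35$ of the angle sum, so it is less than $2$.

Suppose $LD^2$ is a vertex, with $L$ large. The other large corner $L'$ appears at a degree $3$ vertex, which by (5.3) can only be $L'CE$. The angle sum of the pentagon is then $4-D>\frac{10}3$, a contradiction.

Some degree $3$ vertex has no $C$, and we now know it has at least two large corners. So $2B+E\le2$. Since $AD^2<BCD<B^2E$, a degree $3$ vertex with at most one large corner is $C^3$ or one of
$$ACE<ACD<BC^2<AC^2 .$$
By $v_3>f$, such a vertex exists.

**Subcase. $ACp$ is a vertex, where $p=D$ or $E$.**

Since $ABE,B^2C>ACD$, the other degree $3$ vertices are one type $B^2q$ with $q=D$ or $E$, and possibly $C^3$. No vertex contains $A^2,AB$ or $B^3$. So at least $\frac32f$ vertices contain a large corner, and there are at most two vertices $C^3$.

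The vertices $ACp$ and $B^2q$ together number at most $f$:

- If $p=q$, count the copies of $p$.
- For $ACE,B^2D$, each $(B,B)$ gives an $A$ outside $ACE$.
- For $ACD,B^2E$, each $(B,E)$ gives a $D$ outside $ACD$.

So $v_3\le f+2$, contradicting Lemma 1.

From now on, exactly one of $AC^2,BC^2,C^3$ is a vertex, and all other degree $3$ vertices have at least two large corners. We often reach a contradiction by assigning distinct copies of one corner to the degree $3$ vertices.

**Subcase. $AC^2$ is a vertex.**

If $ABD$ is a vertex, then no $B^2q$ is, because $B^2D<ABD<B^2C$. So all degree $3$ vertices contain $A$.

Otherwise, assign to each degree $3$ vertex containing $A$ one of its own $A$ that is not followed by $D$. Assign to each remaining vertex $B^2q$ the $A$ given by $(B,B)\leftrightarrow(A,D)$. In both cases $v_3\le f$.

**Subcase. $BC^2$ is a vertex.**

Some degree $3$ vertex has no $B$, so it is $A^2D$ or $A^2E$.

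If it is $A^2D$, there is no third type. Each $(C,C)$ gives an $A$ outside $A^2D$, so $v_3\le f$.

If it is $A^2E$, the only possible third type is one of $ABD,B^2D$. Assign copies of $B$ as follows.

- To $BC^2$, its own $B$, which follows $C$.
- To $A^2E$, the $B$ given by $(A,E)\leftrightarrow(D,B)$.
- To $B^2D$, its $B$ that follows $B$.
- To $ABD$, its own $B$ if that follows $A$. Otherwise the vertex contains $(A,D)$, which gives a $B$ following $B$, and we assign that one.

Again $v_3\le f$.

**Subcase. $C^3$ is a vertex.**

Both large corners must appear. So the other types are $\{ABD\}$, $\{ABD,A^2E\}$, $\{A^2E,B^2D\}$, $\{ABE\}$ or $\{ABE,B^2D\}$.

In the first two cases, assign to $ABD$ its own $A$, to $A^2E$ its $A$ that follows $A$, and to $C^3$ an $A$ given by $(C,C)\leftrightarrow(E,A)$. Then $v_3\le f$.

In the third case, let $n_1,n_2,n_3$ count the vertices $A^2E,B^2D,C^3$. Each $(B,B)$ gives an $A$ at a high vertex, and each $(A,A)$ gives a $B$ and a $C$ at a high vertex. So
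$$2n_1+n_2\le f,\qquad n_1+2n_2\le f,\qquad n_1+3n_3\le f .$$
Adding these gives $v_3\le f$.

So $ABE$ is a vertex. Then $C=\frac23$, $D=\frac13+\Delta$, and $B+E>C+D>1$. If every $A$ lies at $ABE$, then so does every $B$ and $E$, and Lemma 7 applies. Assume this is not the case.

A high vertex has at most one large corner, since $B+E>1$. Outside $ABE$, the corners $A,B,E$ are equally frequent. So some high vertex contains $A$ and at most one $E$. By $A+C+2D>2$, $A+4D>2$, $3D>1$ and $B<1$, this vertex is $AD^3$ or $AD^2E$.

Suppose $B^2D$ is a vertex. In degrees, write the half-angles of $A,B,C,D,E$ as
$$60+\xi,\quad 60+\eta,\quad 60,\quad 60-2\eta,\quad 60-\eta-\xi .$$
Equality (3.3) at $A$ and $E$ gives $\sin(60+\xi)=2\cos\eta\sin(60-\eta-\xi)$. So $\xi=30-\eta$. The vertex $AD^2E$ or $AD^3$ gives $\eta=12$ or $\frac{90}7$.

Now (3.3) at $E$ gives $|\kappa|=2\sin(30-2\eta)/\sin2\eta<0.52$. But (3.3) at $C$ gives $|\kappa|>\sin3\eta>0.58$, a contradiction.

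So $B^2D$ is not a vertex. The argument used for $A$ now also applies to $B$. It shows that either $BD^3$ is a vertex, or some vertex consists of $B$, $E$ and at least two corners from $C,D$.

If $AD^3$ is a vertex, then $BD^3$ is not, and $A<1$. The second alternative is then $BD^2E$. This gives $A=2D=\frac45$, and hence $A+B+E<2A+D=2$, a contradiction. So $AD^2E$ is a vertex, and $B=2D$.

Outside $ABE$, the large corners are twice as frequent as $E$. So some high vertex has a large corner and no $E$. It must be $BD^3$, which gives $D=\frac25$.

Every $A$ now shares its vertex with an $E$. By counting, $A$ and $E$ appear only at $ABE$ and $AD^2E$. It follows that $C$ appears only at $C^3$. The $f$ places $(C,C)$ show that every $A$ follows $E$, so $(A,E)$ never occurs. But $BD^3$ contains $(D,B)$, which gives $(A,E)$. This is the final contradiction. ∎

Propositions 1–5 show that every tiling is straightenable. Together with Section 2, this proves the theorem.
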